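\documentclass[conference,letterpaper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Op}[1]{\mathcal{O}(#1)}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Short Proof of State Evolution for\\ Multi-Source AMP via Backward Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\c{C}akmak and Caire (2024) showed that the iterates of multi-source approximate message passing (AMP) with random semi-unitary dictionaries follow a Gaussian trajectory, up to an error whose Frobenius norm has all moments bounded uniformly in the dimension. We give a short, self-contained proof of this theorem at full strength. We sample the Gaussian trajectory first, and then fit Haar matrices to it by applying rank-one reflections \emph{in reverse order of time}. In this order each reflection preserves the Haar law exactly, and the error obeys a one-line recursion. The proof needs no conditioning on past iterates and no concentration of Cholesky factors. Singular covariances require no perturbation argument.
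\end{abstract}

\section{Introduction}
Let $U$ signals $\m X_u\in\CC^{N_u\times F}$ be observed in noise $\m N\in\CC^{L\times F}$ through
\begin{equation}\label{model}
\m Y=\m N+\sum_{u=1}^U\m S_u\m X_u,\qquad \m S_u=\sqrt{\alpha_u}\,\m P_u\m O_u .
\end{equation}
Here $\alpha_u\doteq N_u/L\geq1$, the $\m O_u$ are independent $N_u\times N_u$ Haar unitary matrices, and $\m P_u\doteq[\m I_L,\m 0]$ keeps the first $L$ rows.

\c{C}akmak and Caire \cite{CC} introduced an AMP algorithm for this model. Their main theorem couples its whole trajectory to matrices with i.i.d.\ Gaussian rows, with an error of order one in every $\mathcal L^p$. Their results on unsourced random access rest on this theorem.

We reprove it from one observation. Suppose that a sequence of queries is chosen adaptively, and that each query is assigned a fresh random answer. If the assignment nearly preserves inner products, then an \emph{exactly} Haar matrix nearly realizes all of it (Lemma~\ref{backward}). For AMP, the state evolution and the divergence-free condition say that inner products are preserved in expectation. The rest is a moment bound for independent sums and Lipschitz continuity.

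\subsubsection*{Related Works}
The usual route to state evolution conditions the matrix on the iterates computed so far \cite{Bolt,BM}. For orthogonal/vector AMP \cite{MP,RSF} and its relatives, this was done in \cite{RSF,Tak,Fan}, and with finite-sample bounds in \cite{CR}. The proof in \cite{CC} uses a constructive form of conditioning, Lu's Householder dice \cite{Lu}, together with estimates from \cite{CGOC}. The 2026 works \cite{CYFCL,CO} also rely on Householder dice. The first of them treats more general dictionaries and non-separable vector signals.

Our plan is closest to that of Reeves \cite{Reeves} for Gaussian matrices. From that work we take the idea of coupling the matrix to the idealized trajectory and passing to the true iterates by Lipschitz stability. His coupling runs forward in time and orthogonalizes the realized queries, and his bounds assume a positive definite covariance. Building the matrix from Gaussian vectors drawn beforehand appears in \cite{Lu,CSX}.

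The other ingredients are also known. Deterministic orthogonalization of AMP nonlinearities is used in \cite{MW}, and Lemma~\ref{gram} is the orthogonality principle behind \cite{MP}. Generating Haar matrices by reflections is classical \cite{Stewart,DS}, and the complex reflections we use are those of \cite{BNN}. To our knowledge, the new step is to compose the reflections backward, without projections, as in Lemma~\ref{backward}.

\subsubsection*{Organization}
Section~\ref{main} states the theorem and explains the method, and Section~\ref{conc} concludes. Appendix~\ref{proof} contains the whole proof. Appendix~\ref{prelim} states the three textbook facts it uses.

\subsubsection*{Notations}
Let $[N]\doteq\{1,\dots,N\}$. Bold lower-case letters are row vectors, and column vectors are written in plain italics. The norm $\Vert\cdot\Vert$ is the Euclidean or Frobenius norm. We write $\m A\sim_{\text{i.i.d.}}\m a$ when the rows of $\m A$ are independent copies of $\m a$. All Gaussian variables are jointly circularly symmetric. A maximum over the empty set is zero.

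\section{The AMP Algorithm and Its High-Dimensional Analysis}\label{main}
From initial matrices $\m F_u^{(1)}\sim_{\text{i.i.d.}}\m f_u^{(1)}$, the algorithm of \cite{CC} computes for $t\in[T]$
\begin{subequations}\label{amp}
\begin{align}
\bs\Gamma_u^{(t)}&=\m S_u\m F_u^{(t)}\\
\m Z^{(t)}&=\m Y-\textstyle\sum_{u}\bs\Gamma_u^{(t)}\\
\m R_u^{(t)}&=\m S_u^\dagger\m Z^{(t)}+\m F_u^{(t)}\\
\m F_u^{(t+1)}&=f_{u,t}(\m R_u^{(t)}),
\end{align}
\end{subequations}
where the deterministic maps $f_{u,t}:\CC^F\to\CC^F$ act on each row. Let $\m x_u$ and $\m n$ denote generic rows of $\m X_u$ and $\m N$.

\begin{definition}[State evolution]\label{SE}
The centered Gaussian processes $(\bs\psi_u^{(t)})_{t\in[T]}$ and $(\bs\phi_u^{(t)})_{t\in[T]}$, $u\in[U]$, take values in $\CC^{1\times F}$. They are independent of one another and of the pairs $(\m x_u,\m f_u^{(1)})$. With $\m f_u^{(t+1)}\doteq f_{u,t}(\m x_u+\bs\phi_u^{(t)})$, their covariances $\m C_{\psi_u}^{(t,s)}\doteq\EE[(\bs\psi_u^{(t)})^\dagger\bs\psi_u^{(s)}]$ and $\m C_{\phi_u}^{(t,s)}\doteq\EE[(\bs\phi_u^{(t)})^\dagger\bs\phi_u^{(s)}]$ obey
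\begin{align}
\m C_{\psi_u}^{(t,s)}&=\alpha_u\EE[(\m f_u^{(t)}-\m x_u)^\dagger(\m f_u^{(s)}-\m x_u)]\label{cpsi}\\
\m C_{\phi_u}^{(t,s)}&=\EE[\m n^\dagger\m n]+\sum_{u'\in[U]}\m C_{\psi_{u'}}^{(t,s)}-\frac1{\alpha_u}\m C_{\psi_u}^{(t,s)}.\label{cphi}
\end{align}
\end{definition}

The maps are called \emph{divergence-free} if
\begin{equation}\label{div}
\EE[f_{u,t}'(\m x_u+\bs\phi_u^{(t)})]=\m 0\qquad\forall(u,t)\in[U]\times[T],
\end{equation}
where $[f'(\m r)]_{ij}=\partial[f(\m r)]_j/\partial r_i$ is the Wirtinger Jacobian.

\subsection{The High-Dimensional Representation}
As in \cite{CC,CGOC}, $\bs\Delta=\Op{\kappa}$ means that $(\EE\Vert\bs\Delta\Vert^p)^{1/p}\leq C_p\kappa$ for every $p\in\mathbb N$, with $C_p$ independent of $L$. We abbreviate $\m A-\m B=\Op1$ to $\m A\simeq\m B$.

\begin{assumption}\label{as}
The matrices $\m O_u$, the pairs $(\m X_u,\m F_u^{(1)})$, $u\in[U]$, and $\m N$ are mutually independent. Moreover, $(\m X_u,\m F_u^{(1)})\sim_{\text{i.i.d.}}(\m x_u,\m f_u^{(1)})$ and $\m N\sim_{\text{i.i.d.}}\m n$, where $\m x_u,\m f_u^{(1)},\m n$ have finite moments of all orders. These row distributions, the maps $f_{u,t}$, and $F,U,T,\alpha_u$ do not depend on $L$.
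\end{assumption}

\begin{theorem}[\c{C}akmak and Caire \cite{CC}]\label{thm}
Let Assumption~\ref{as} hold, and let the $f_{u,t}$ be differentiable (in the real sense), Lipschitz and divergence-free. Put $\bs\Theta_u\doteq\m S_u\m X_u$. Then, for all $(u,t)\in[U]\times[T]$,
\begin{align}
\bs\Gamma_u^{(t)}&=\bs\Theta_u+\bs\Psi_u^{(t)}+\Op1\label{res1}\\
\m R_u^{(t)}&=\m X_u+\bs\Phi_u^{(t)}+\Op1.\label{res2}
\end{align}
Here $(\bs\Psi_u^{(t)})_t\sim_{\text{i.i.d.}}(\bs\psi_u^{(t)})_t$ and $(\bs\Phi_u^{(t)})_t\sim_{\text{i.i.d.}}(\bs\phi_u^{(t)})_t$, jointly over time. These $2U$ arrays are independent of one another and of the data $\Dc\doteq(\{\m X_u,\m F_u^{(1)}\}_{u},\m N)$.\\
\textbf{Proof:} See Appendix~\ref{proof}.
\end{theorem}

As in \cite{CC}, this is a coupling statement, so the probability space may be enlarged to carry the Gaussian arrays. The conditions on the initialization are used in the proof in \cite{CC}, and we have only made them explicit. No covariance is assumed invertible, and every $L$ is allowed. Our proof also shows that, for a given $p\geq2$, moments of order $2p$ of the data suffice to bound the errors in $\mathcal L^p$.

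\subsection{On Constructing the Dictionaries Backward}
Take a Haar matrix $\m O$, a fixed unit vector $a$, and an independent uniform unit vector $b$. Multiply $\m O$ by the reflection that sends $\m Oa$ to $b$. The product maps $a$ to $b$, and by symmetry it is still Haar.

We need to impose several such constraints, where later queries depend on earlier answers. If we proceed in the order of time, the second query depends on the first answer, which has already been written into the matrix. This is what makes conditioning necessary.

We therefore impose the \emph{last} constraint first. Its answer is fresh, so the resulting matrix is Haar and independent of all earlier queries and answers. The same step then applies to the preceding constraint, and so on. Each reflection disturbs the constraints already imposed, but only in proportion to the mismatch of inner products.

\subsection{Comparison with the Earlier Proof}
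The argument in \cite{CC} has four components. None is needed here.
\begin{enumerate}
\item It represents each Haar matrix on a nested sequence of random orthogonal complements. We repeat one rank-one update on the full space.
\item It orthogonalizes the random iterates and proves that their block Cholesky factors concentrate. Our orthogonalization has deterministic coefficients.
\item It removes singular covariances by a perturbation argument from \cite{CGOC}. On the Gaussian trajectory, a singular covariance is an exact linear relation among the queries, so we simply skip the redundant ones.
\item It carries four concentration estimates through an induction over iterations. We estimate Gram matrices once, for vectors with independent entries. The true iterates enter only in a final Lipschitz estimate.
\end{enumerate}

\section{Conclusion and Outlook}\label{conc}
Theorem~\ref{thm} follows from a second-moment computation and a backward product of at most $2UTF$ reflections. Lemma~\ref{backward} makes no reference to AMP or to row-wise denoisers, so it may be useful for non-separable models such as those of \cite{CYFCL}. The argument uses exact unitary invariance. It does not address the conjecture of \cite{CC} on randomly signed Fourier dictionaries.

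\appendices
\section{The Proof of Theorem~\ref{thm}}\label{proof}
We first prove the lemma on Haar matrices. We then sample the Gaussian trajectory, fit the dictionaries to it, and check that the algorithm follows it.

\subsection{The Backward Construction}
For unit vectors $v\neq b$ in $\CC^N$, define
\begin{equation}\label{refl}
\m H(v,b)\doteq\m I-\frac{(v-b)(v-b)^\dagger}{1-b^\dagger v},
\end{equation}
and let $\m H(b,b)\doteq\m I$. The denominator $c=1-b^\dagger v$ satisfies $c=(v-b)^\dagger v$ and $c+\bar c=\Vert v-b\Vert^2$. The second identity shows that $c\neq0$ and $\m H\m H^\dagger=\m I$, and the first gives $\m H(v,b)v=b$. Also, $\m H(\m Vv,\m Vb)=\m V\m H(v,b)\m V^\dagger$ for unitary $\m V$.

By a \emph{Haar tuple} we mean $U$ independent Haar unitary matrices of sizes $N_1,\dots,N_U$.

\begin{lemma}\label{backward}
Fix $K$, labels $u(1),\dots,u(K)\in[U]$, and a filtration $\Fc_0\subseteq\dots\subseteq\Fc_K$. For $k\in[K]$, let $a_k,b_k\in\CC^{N_{u(k)}}$ be $\Fc_k$-measurable unit vectors. Suppose that one of the two is $\Fc_{k-1}$-measurable, while the other is uniform on the sphere and independent of $\Fc_{k-1}$. Put
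\[
\epsilon\doteq\max_{j<k:\ u(j)=u(k)}\vert a_j^\dagger a_k-b_j^\dagger b_k\vert .
\]
Then, on an enlarged probability space, there are a Haar tuple $(\m O_u)_u$ independent of $\Fc_0$ and a variable $\zeta=\Op{L^{-1/2}}$ with
\begin{equation}\label{fit}
\Vert\m O_{u(k)}a_k-b_k\Vert\leq5^K\epsilon+4\zeta\qquad\forall k\in[K].
\end{equation}
\end{lemma}

\begin{proof}
Draw a Haar tuple $(\m O_u^{[K]})_u$ independent of $\Fc_K$. For $k=K,\dots,1$, with $u=u(k)$, set
\begin{equation}\label{update}
v_k\doteq\m O_u^{[k]}a_k,\qquad\m O_u^{[k-1]}\doteq\m H(v_k,b_k)\,\m O_u^{[k]},
\end{equation}
and keep $\m O_{u'}^{[k-1]}\doteq\m O_{u'}^{[k]}$ for $u'\neq u$. Finally, let $\m O_u\doteq\m O_u^{[0]}$ for all $u$.

\emph{The law.} We show by downward induction that $(\m O_u^{[k]})_u$ is a Haar tuple independent of $\Fc_k$. Assume this for $k$, put $u=u(k)$, and condition on $\Fc_{k-1}$. One of $a_k,b_k$ is now fixed. The other is uniform and independent of the tuple, which is still Haar. Let $\m V$ be a fixed unitary matrix.
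\begin{itemize}
\item If $a_k$ is fixed, replace $(\m O_u^{[k]},b_k)$ by $(\m V\m O_u^{[k]},\m Vb_k)$. This pair has the same law, and $\m O_u^{[k-1]}$ becomes $\m V\m O_u^{[k-1]}$.
\item If $b_k$ is fixed, replace $(\m O_u^{[k]},a_k)$ by $(\m O_u^{[k]}\m V,\m V^\dagger a_k)$. This pair has the same law, $v_k$ is unchanged, and $\m O_u^{[k-1]}$ becomes $\m O_u^{[k-1]}\m V$.
\end{itemize}
So the conditional law of $\m O_u^{[k-1]}$ is left or right invariant, and hence Haar. The other matrices do not enter \eqref{update}, so they remain conditionally independent of it. Thus the new tuple is a Haar tuple given $\Fc_{k-1}$, which is the claim for $k-1$.

In particular, $v_k$ is uniform given $\Fc_k$. By \eqref{sphere},
\[
\zeta\doteq\max_{k\in[K]}\vert b_k^\dagger v_k\vert=\Op{L^{-1/2}}.
\]

\emph{The error.} Fix $k$ and put $u=u(k)$. For $0\leq j<k$ let $d_j\doteq\m O_u^{[j]}a_k-b_k$, so that $d_{k-1}=0$. If $\zeta>1/2$, then $\Vert d_0\Vert\leq2\leq4\zeta$ and we are done.

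Let $\zeta\leq1/2$ and $1\leq j<k$. If $u(j)\neq u$, then $d_{j-1}=d_j$. If $u(j)=u$, then $v_j^\dagger\m O_u^{[j]}a_k=a_j^\dagger a_k$, and \eqref{refl}--\eqref{update} give
\[
d_{j-1}=d_j-\frac{v_j-b_j}{1-b_j^\dagger v_j}\big(a_j^\dagger a_k-b_j^\dagger b_k-b_j^\dagger d_j\big).
\]
The fraction has norm at most $4$. In both cases, therefore,
\[
\Vert d_{j-1}\Vert+\epsilon\leq5(\Vert d_j\Vert+\epsilon).
\]
Iterating from $d_{k-1}=0$ yields $\Vert d_0\Vert\leq5^K\epsilon$.
\end{proof}

\subsection{The Gaussian Trajectory}
Draw the data $\Dc$, but not the dictionaries. Independently of $\Dc$ and of one another, draw $2U$ arrays of $N_u\times F$ matrices
\begin{align*}
(\bs\Xi_u^{(t)})_t&\sim_{\text{i.i.d.}}(\bs\psi_u^{(t)}/\sqrt{\alpha_u})_t,\\
(\bs\Phi_u^{(t)})_t&\sim_{\text{i.i.d.}}(\bs\phi_u^{(t)})_t,
\end{align*}
and put $\bs\Psi_u^{(t)}\doteq\sqrt{\alpha_u}\,\m P_u\bs\Xi_u^{(t)}$. The arrays $\bs\Psi,\bs\Phi$ then have the laws and the independence stated in Theorem~\ref{thm}. Define $\m E_u^{(1)}\doteq\m F_u^{(1)}-\m X_u$ and
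\begin{subequations}\label{ideal}
\begin{align}
\bar{\m Z}^{(t)}&\doteq\m N-\textstyle\sum_u\bs\Psi_u^{(t)}\\
\m W_u^{(t)}&\doteq\sqrt{\alpha_u}\,\m P_u^\top\bar{\m Z}^{(t)}+\bs\Xi_u^{(t)}\\
\m E_u^{(t+1)}&\doteq f_{u,t}(\m X_u+\bs\Phi_u^{(t)})-\m X_u .
\end{align}
\end{subequations}
Omitting the time index means concatenation, as in $\m E_u\doteq[\m E_u^{(1)},\dots,\m E_u^{(T)}]$. Likewise, $\m C_{\psi_u}$ and $\m C_{\phi_u}$ are the $TF\times TF$ matrices with blocks \eqref{cpsi} and \eqref{cphi}.

For random matrices with $N_u$ rows, we use the \emph{deterministic} inner product
\[
\ip{\m A}{\m B}\doteq\frac1{N_u}\EE[\m A^\dagger\m B].
\]

\begin{lemma}\label{gram}
For every $u\in[U]$,
\begin{align}
\ip{\m E_u}{\m E_u}&=\ip{\bs\Xi_u}{\bs\Xi_u}=\m C_{\psi_u}/\alpha_u\label{g1}\\
\ip{\bs\Phi_u}{\bs\Phi_u}&=\ip{\m W_u}{\m W_u}=\m C_{\phi_u}\label{g2}\\
\ip{\bs\Phi_u}{\m E_u}&=\ip{\m W_u}{\bs\Xi_u}=\m 0.\label{g3}
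\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{g1} restates \eqref{cpsi}. Next let $\m J\doteq\m W_u-\bs\Xi_u=\sqrt{\alpha_u}\,\m P_u^\top\bar{\m Z}$. The $\bs\Psi_{u'}$ are centered, mutually independent and independent of $\m N$, so
\begin{align*}
\ip{\m J^{(t)}}{\m J^{(s)}}&=\EE[\m n^\dagger\m n]+\textstyle\sum_{u'}\m C_{\psi_{u'}}^{(t,s)},\\
\ip{\m J}{\bs\Xi_u}&=\EE[\bar{\m Z}^\dagger\bs\Psi_u]/N_u=-\m C_{\psi_u}/\alpha_u .
\end{align*}
The second line and \eqref{g1} give $\ip{\m W_u}{\bs\Xi_u}=\m 0$. Hence $\ip{\m W_u}{\m W_u}=\ip{\m J}{\m J}-\ip{\bs\Xi_u}{\bs\Xi_u}$, which is $\m C_{\phi_u}$ by \eqref{cphi}.

It remains to show $\ip{\bs\Phi_u}{\m E_u}=\m 0$. Represent $\bs\phi_u^{(t)}=\m z\m M_t$ for all $t$, with deterministic $\m M_t$ and one standard Gaussian row $\m z$ independent of $(\m x_u,\m f_u^{(1)})$. Then $\bs\phi_u^{(s)}$ is uncorrelated with $\m x_u$ and $\m f_u^{(1)}$. Stein's identity \eqref{stein}, applied given $\m x_u$, yields
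\[
\EE[(\bs\phi_u^{(s)})^\dagger\m f_u^{(t+1)}]=\m M_s^\dagger\m M_t\,\EE[f_{u,t}'(\m x_u+\bs\phi_u^{(t)})],
\]
which vanishes by \eqref{div}.
\end{proof}

\subsection{Fitting the Dictionaries}

\begin{lemma}\label{dict}
There is a Haar tuple $(\m O_u)_u$, independent of $\Dc$, such that
\begin{equation}\label{goal}
\m O_u\m E_u\simeq\bs\Xi_u\quad\text{and}\quad\m O_u\bs\Phi_u\simeq\m W_u\qquad\forall u\in[U].
\end{equation}
\end{lemma}

\begin{proof}
\emph{Orthonormal pairs.} Let $(\m Q,\m G)$ be either $(\m E_u,\bs\Xi_u)$, which we call type~I, or $(\m W_u,\bs\Phi_u)$, which we call type~II. In both cases $\m G$ has i.i.d.\ Gaussian rows. By Lemma~\ref{gram}, $\ip{\m Q}{\m Q}=\ip{\m G}{\m G}$, and this matrix does not depend on $L$.

Apply Gram--Schmidt for $\ip{\cdot}{\cdot}$ to the columns of $\m Q$ from left to right, and do the same for $\m G$. Skip each column whose residual has norm zero, since it is almost surely a linear combination of the previous ones. The coefficients depend only on the Gram matrix. They are therefore deterministic, independent of $L$, and the same for $\m Q$ and $\m G$.

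Each retained column thus yields a pair $(q,g)$. We give it the label $u$ and the time $t$ of the block containing that column. Almost surely:
\begin{itemize}
\item[(i)] a vector $q$ of time $t$ is a linear combination of the columns of $\m Q^{(1)},\dots,\m Q^{(t)}$;
\item[(ii)] each column of $\m Q^{(t)}$ is a linear combination of the vectors $q$ of time at most $t$, and the matching column of $\m G^{(t)}$ is the same combination of the vectors $g$.
\end{itemize}
The vectors $g$ are jointly Gaussian, and those from one array are orthonormal with i.i.d.\ rows. Hence, over all labels and both types, they are independent standard Gaussian vectors, independent of $\Dc$.

\emph{Ordering.} List all pairs as $(q_k,g_k)$, $k\in[K]$, where $K\leq2UTF$. Order them by time, and within one time place all type~I pairs before all type~II pairs. Let $u(k)$ be the label of pair $k$, and let $\Fc_k$ be generated by $\Dc,g_1,\dots,g_k$ and the null sets.

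By \eqref{ideal}, $\m E_u^{(t)}$ is a function of $\Dc$ and (for $t>1$) $\bs\Phi_u^{(t-1)}$, while $\m W_u^{(t)}$ is a function of $\Dc$ and $\bs\Xi_1^{(t)},\dots,\bs\Xi_U^{(t)}$. So (i) and (ii) show that $q_k$ is $\Fc_{k-1}$-measurable, whereas $g_k$ is independent of $\Fc_{k-1}$. Set
\[
(a_k,b_k)\doteq\begin{cases}(q_k,g_k)&\text{for type I},\\(g_k,q_k)&\text{for type II}.\end{cases}
\]
By (ii), it suffices to achieve $\m O_{u(k)}a_k\simeq b_k$ for every $k$.

\emph{Concentration.} The $a_k$ with label $u$ come from $\m E_u$ and $\bs\Phi_u$, and the $b_k$ come from $\bs\Xi_u$ and $\m W_u$. By \eqref{g3}, each of these two families is orthonormal for $\ip{\cdot}{\cdot}$. Let $\eta$ be the largest of the deviations
\[
\big\vert a_j^\dagger a_k/N_u-\delta_{jk}\big\vert,\qquad\big\vert b_j^\dagger b_k/N_u-\delta_{jk}\big\vert,
\]
over all $u$ and all $j,k$ with label $u$.

Row $n$ of each matrix in \eqref{ideal} depends only on the $n$th rows of the data and of the Gaussian arrays, and it grows at most linearly in them. Each product $a_j^\dagger a_k$ or $b_j^\dagger b_k$ is thus a sum of $N_u$ independent terms with uniformly bounded moments, and its mean is $N_u\delta_{jk}$. By \eqref{MZ},
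\begin{equation}\label{eta}
\eta=\Op{L^{-1/2}}.
\end{equation}

\emph{Normalization.} Write $\hat a\doteq a/\Vert a\Vert$, with a fixed unit vector in place of $\hat a$ if $a=0$. For $j\neq k$ with label $u$,
\begin{equation}\label{normal}
\Vert a_k/\sqrt{N_u}-\hat a_k\Vert\leq\eta,\qquad\vert\hat a_j^\dagger\hat a_k\vert\leq2\eta .
\end{equation}
The first bound follows from $\vert r-1\vert\leq\vert r^2-1\vert$ for $r\geq0$. The second is trivial if $\eta>1/2$, and otherwise follows from $\Vert a_j\Vert\Vert a_k\Vert\geq N_u/2$. The same bounds hold for the $b_k$.

Since $\hat g_k$ is uniform, Lemma~\ref{backward} applies to $(\hat a_k,\hat b_k)$, with $\epsilon\leq4\eta$. It gives a Haar tuple independent of $\Dc$. By \eqref{fit} and \eqref{normal}, with $u=u(k)$,
\begin{equation}\label{final}
\Vert\m O_ua_k-b_k\Vert\leq\sqrt{N_u}\,\big((2+4\cdot5^K)\eta+4\zeta\big).
\end{equation}
The right-hand side is $\Op1$.
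\end{proof}

\subsection{Completion of the Proof}
Run \eqref{amp} with the matrices of Lemma~\ref{dict}. Together with $\Dc$, they have exactly the joint law in Assumption~\ref{as}. The relation $\simeq$ is transitive. It is preserved by sums, by matrices of bounded operator norm, and by row-wise Lipschitz maps.

Suppose that $\m F_u^{(t)}-\m X_u\simeq\m E_u^{(t)}$ for all $u$, which holds with equality for $t=1$. By \eqref{goal}, $\m O_u(\m F_u^{(t)}-\m X_u)\simeq\bs\Xi_u^{(t)}$. Hence
\begin{align*}
\bs\Gamma_u^{(t)}-\bs\Theta_u&=\sqrt{\alpha_u}\,\m P_u\m O_u(\m F_u^{(t)}-\m X_u)\simeq\bs\Psi_u^{(t)},\\
\m Z^{(t)}&=\m N-\textstyle\sum_u(\bs\Gamma_u^{(t)}-\bs\Theta_u)\simeq\bar{\m Z}^{(t)}.
\end{align*}
The first line is \eqref{res1}. Using \eqref{goal} once more,
\begin{align*}
\m O_u(\m R_u^{(t)}-\m X_u)&=\sqrt{\alpha_u}\,\m P_u^\top\m Z^{(t)}+\m O_u(\m F_u^{(t)}-\m X_u)\\
&\simeq\m W_u^{(t)}\simeq\m O_u\bs\Phi_u^{(t)}.
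\end{align*}
Multiplying by $\m O_u^\dagger$ gives \eqref{res2}. Applying $f_{u,t}$ to \eqref{res2} gives $\m F_u^{(t+1)}-\m X_u\simeq\m E_u^{(t+1)}$, which closes the induction.

If the dictionaries and the data are given in advance, draw the Gaussian arrays from their conditional law given $((\m O_u)_u,\Dc)$ in the construction above. The joint law is unchanged, and Theorem~\ref{thm} is proved.\hfill$\square$

\smallskip
Every error after \eqref{final} is at most a constant times $\sqrt L(\eta+\zeta)$. For $p\geq2$, the $\mathcal L^p$ bound in \eqref{eta} uses only moments of order $2p$ of the data. This proves the remark following Theorem~\ref{thm}.

\section{Preliminaries from Probability}\label{prelim}
\emph{Independent sums.} Let $Y_1,\dots,Y_N$ be independent centered complex variables, and let $p\geq2$. The Marcinkiewicz--Zygmund inequality \cite[Sec.~10.3]{CT}, followed by Minkowski's inequality, gives
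\begin{equation}\label{MZ}
\Big\Vert\sum_{n}Y_n\Big\Vert_{\mathcal L^p}\leq c_p\sqrt N\max_n\Vert Y_n\Vert_{\mathcal L^p},
\end{equation}
where $c_p$ depends only on $p$.

\emph{Uniform vectors.} Let $v$ be uniform on the unit sphere of $\CC^N$, and let $b$ be a fixed unit vector. Then $\vert b^\dagger v\vert^2$ has the law ${\rm Beta}(1,N-1)$, or equals $1$ if $N=1$. Thus, for $p\in\mathbb N$,
\begin{equation}\label{sphere}
\EE\vert b^\dagger v\vert^{2p}=\frac{p!}{N(N+1)\cdots(N+p-1)}\leq\frac{p!}{N^p}.
\end{equation}

\emph{Stein's identity} \cite{Stein}. Let $\m z\sim\mathcal{CN}(\m 0,\m I)$, and let $h$ be a complex-valued Lipschitz function. Integration by parts in the real and imaginary parts of $z_i$ gives
\begin{equation}\label{stein}
\EE[\bar z_i\,h(\m z)]=\EE[\partial h(\m z)/\partial z_i].
\end{equation}

\end{document}
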